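\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title[Characterization of Top-Difference Semimetrics]{A Short Proof of the Characterization of Top-Difference Semimetrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishimura and Ok characterized the top-difference semimetrics on acyclic preference relations by three axioms. Their proof rests on a theorem that turns one preference into another through a carefully ordered sequence of perturbations. We give a short, self-contained proof that needs no such theorem. The difference between a semimetric that obeys the axioms and its candidate representation is unchanged as the two preferences are dismantled together, and so it vanishes. We also show that one of the three axioms follows from the other two.
\end{abstract}

\maketitle

\section{Introduction}

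One way to judge how far apart two preferences are is to ask how differently they would have a person choose. The classical distance of Kemeny and Snell \cite{KS}, extended to wider domains by Bogart \cite{Bogart1,Bogart2}, looks only at pairs of alternatives. Nishimura and Ok \cite{NO} look at all menus. Given a measure $\mu$ on a finite set $X$ of alternatives, their \textit{$\mu$-top-difference semimetric} is
\begin{equation*}
D^{\mu}(\succsim,\trianglerighteq)=\sum_{S\subseteq X}\mu\big(M(S,\succsim)\,\triangle\,M(S,\trianglerighteq)\big),
\end{equation*}
where $M(S,\succsim)$ is the set of $\succsim$-maximal members of $S$. For the counting measure, this is Klamler's distance \cite{Klamler} between the induced choice correspondences. The main theorem of \cite{NO} identifies the maps $D^{\mu}$ among all semimetrics on acyclic preferences by three axioms.\footnote{All numbering and all comparisons refer to the March 2022 arXiv version of \cite{NO}. The text of the journal version was not available to us.} Aveni, Crippa and Principi \cite{ACP} have since axiomatized a family that also weights menus by their size, but their domain is that of linear orders. We know of no other proof of the theorem on the acyclic domain.

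The proof in \cite{NO} follows the traditional plan for such results: walk from one preference to the other by elementary steps, and add up the lengths of the steps. (For the existence of such walks in several classes of relations, see Doignon and Falmagne \cite{DF}.) Here the walk is the delicate part. Each step must lead toward the target, must create no cycle, and, if it is a deletion, must meet a consistency condition. That all this can be arranged is Theorem 2.2 of \cite{NO}, whose proof traces a hypothetical cycle through both preferences.

We do not construct such a walk. Suppose that $d$ and $D^{\mu}$ both satisfy the axioms and agree on elementary steps. Then $d-D^{\mu}$ is symmetric and is unchanged by a step. So we may move \textit{either} preference, and may take a step \textit{backward} as well as forward. This freedom lets us strip both preferences of all their strict comparisons, at which point $d-D^{\mu}$ is zero. We delete a comparison only when the consistency condition is vacuous, or when the other preference shares that comparison. The only test for cycles that remains is the observation that an arrow into a sink creates none.

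The rest of the argument condenses ideas from \cite{NO}. The count of pivotal menus comes from their Lemma 3.3 and the computation after it; we treat additions and deletions in one pass. The comparison of two orders of addition, which yields the measure, is their Lemma 3.4 with a simpler starting point. Choosing an alternative that is lowest for one of the preferences is also a feature of their Theorem 2.2. We assume none of these results.

Section 2 fixes the terminology and proves the dismantling lemma. In Section 3 we state the axioms and prove the characterization. We then show that the axiom introduced in \cite{NO} to handle indifferences can be omitted. This parallels the finding of Can and Storcken \cite{CS} that one of Kemeny's axioms is redundant. Section 4 mentions two questions that our argument leaves open.

\section{Preliminaries}

\subsection{Order-Theoretic Terminology}

Throughout, $X$ is a finite set with $n\geq 2$ elements.\footnote{If $n=1$, there is only one acyclic order, and the theorems below are trivial.} We write $ab$ for the ordered pair $(a,b)$, and call it an \textit{arrow} that \textit{leaves} $a$ and \textit{enters} $b$. A \textit{dag} is a possibly empty set of arrows on $X$ with no directed cycle, where cycles of length one and two are included. We put $P+ab:=P\cup\{ab\}$ and $P-ab:=P\setminus\{ab\}$. The arrow $ab$ is \textit{addable} to a dag $P$ if $ab\notin P$ and $P+ab$ is a dag.

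The asymmetric parts of relations $\succsim$ and $\trianglerighteq$ on $X$ are written $\succ$ and $\vartriangleright$, and the symmetric part of $\succsim$ is written $\sim$. An \textit{acyclic order} is a reflexive relation whose asymmetric part is a dag, and $\mathbb{A}(X)$ is the set of all acyclic orders on $X$. Every dag is the asymmetric part of an acyclic order, namely, of its union with the diagonal of $X\times X$.

For a dag $P$, a set $S\subseteq X$ and an alternative $b\in X$, let
\begin{align*}
M(S,P)&:=\{y\in S: xy\notin P\text{ for all }x\in S\},\\
N(b,P)&:=\left|\{x\in X\setminus\{b\}: xb\notin P\}\right|.
\end{align*}
For an acyclic order, $M(S,\succsim):=M(S,\succ)$ and $N(b,\succsim):=N(b,\succ)$.

\subsection{Perturbations of Acyclic Preferences}

We recall the two operations of \cite{NO}. Let ${\succsim}\in\mathbb{A}(X)$. If $ab$ is addable to $\succ$, the \textit{addition} of $ab$ gives the acyclic order
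\begin{equation*}
{\succsim}\oplus(a,b):=({\succsim}\cup\{ab\})\setminus\{ba\}.
\end{equation*}
(Here $a$ and $b$ may be incomparable or indifferent under $\succsim$.) If $a\succ b$, the \textit{deletion} of $ab$ gives the acyclic order
\begin{equation*}
{\succsim}\ominus(a,b):={\succsim}\setminus\{ab\}.
\end{equation*}
The asymmetric parts of these orders are ${\succ}+ab$ and ${\succ}-ab$, respectively.

Given ${\trianglerighteq}\in\mathbb{A}(X)$, a \textit{one-step perturbation of $\succsim$ toward $\trianglerighteq$} is either
\begin{itemize}
\item an order ${\succsim}\oplus(a,b)$ such that $a\vartriangleright b$; or
\item an order ${\succsim}\ominus(a,b)$ such that $a\vartriangleright b$ fails, and $x\vartriangleright b$ implies $x\succ b$ for all $x\in X$.
\end{itemize}
An order is \textit{in-between} $\succsim$ and $\trianglerighteq$ if it is reached from $\succsim$ by one or more successive one-step perturbations toward $\trianglerighteq$.

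The next lemma is all the combinatorics that we need.

\bigskip

\noindent\textbf{Lemma 2.1.} \textit{Let $e$ be a symmetric real function on pairs of dags with $e(\varnothing,\varnothing)=0$. Suppose that $e(P,Q)=e(P+ab,Q)$ whenever $ab$ is addable to $P$ and either}
\begin{equation*}
\text{(i) }ab\in Q,\qquad\text{\textit{or}}\qquad\text{(ii) \textit{no arrow of $Q$ enters $b$.}}
\end{equation*}
\textit{Then $e$ is identically zero.}

\begin{proof}
We use induction on $|P|+2|Q|$, and may assume that $P\cup Q\neq\varnothing$. Traverse any arrow of $P\cup Q$, and then follow arrows of $P$ for as long as possible. As $P$ has no cycle, we stop at some $b$. An arrow of $P\cup Q$ enters $b$, and no arrow of $P$ leaves it.

If no arrow of $Q$ enters $b$, then $ab\in P$ for some $a$. By (ii), $e(P,Q)=e(P-ab,Q)$, and this is zero by induction.

Otherwise, pick $ab\in Q$. Since no arrow of $P+ab$ leaves $b$, no cycle uses $ab$, so $P+ab$ is a dag. Then
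\begin{equation*}
e(P,Q)=e(P+ab,Q)=e(P+ab,Q-ab)=0.
\end{equation*}
The first equality is (i), or is trivial if $ab\in P$. The second is (i) with the two arguments exchanged. The third holds by induction, as $|P|+2|Q|$ has dropped by at least one.
\end{proof}

\noindent\textit{Example 2.1.} For distinct $a,b,c\in X$, the proof gives
\begin{align*}
e(\{ab\},\{cb\})&=e(\{ab,cb\},\{cb\})=e(\{ab,cb\},\varnothing)\\
&=e(\{ab\},\varnothing)=e(\varnothing,\varnothing).
\end{align*}
The second equality moves the second dag \textit{away} from the first. A walk toward a fixed target has no such move. $\Vert$

\section{The Characterization of Top-Difference Semimetrics}

\subsection{Top-Difference Semimetrics}

A \textit{semimetric} is a nonnegative symmetric function of two arguments that satisfies the triangle inequality and is zero when its arguments coincide. A \textit{positive measure} on $2^{X}$ is a map $\mu(S)=\sum_{b\in S}\mu(\{b\})$ with every $\mu(\{b\})\in[0,\infty)$. For such a measure, $\mu(A\triangle B)$ is a semimetric on $2^{X}$. Hence the map $D^{\mu}$ of Section 1 is a semimetric on $\mathbb{A}(X)$. When $\mu$ is the counting measure, it is written $D$ and called the \textit{top-difference semimetric}.

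\subsection{Axioms}

The following conditions on a semimetric $d$ on $\mathbb{A}(X)$ are those of \cite{NO}, with the same numbers. For distinct $a,b\in X$, let $\succsim_{ab}$ and $\succsim_{ab}^{+}$ be the partial orders with asymmetric parts
\begin{equation*}
{\succ_{ab}}:=(X\setminus\{a,b\})\times\{a,b\}\qquad\text{and}\qquad{\succ_{ab}^{+}}:={\succ_{ab}}+ab,
\end{equation*}
and abbreviate
\begin{equation*}
w(a,b):=d(\succsim_{ab},\succsim_{ab}^{+}).
\end{equation*}

\bigskip

\noindent\textbf{Axiom 1.} \textit{If $\succsim_{*}$ is in-between $\succsim$ and $\trianglerighteq$, then}
\begin{equation*}
d(\succsim,\trianglerighteq)=d(\succsim,\succsim_{*})+d(\succsim_{*},\trianglerighteq).
\end{equation*}

\bigskip

\noindent\textbf{Axiom 2.} \textit{$w(a,b)=1$ whenever $a\neq b$.}

\bigskip

\noindent\textbf{Axiom 3.} \textit{Whenever the addition or deletion in question is defined,}
\begin{align*}
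d(\succsim,{\succsim}\oplus(a,b))&=2^{N(b,\succsim)-1}\,w(a,b),\\
d(\succsim,{\succsim}\ominus(a,b))&=2^{N(b,\succsim)}\,w(a,b).
\end{align*}

\bigskip

\noindent\textbf{Axiom 4.} \textit{Acyclic orders with the same asymmetric part are at distance zero.}

\bigskip

As noted in \cite{NO}, it suffices to check Axiom 1 for one-step perturbations. Indeed, if it holds for these, and $\succsim_{0},\dots,\succsim_{k}$ is a chain of one-step perturbations toward $\trianglerighteq$, then
\begin{equation*}
d(\succsim_{0},\trianglerighteq)=\sum_{i=1}^{k}d(\succsim_{i-1},\succsim_{i})+d(\succsim_{k},\trianglerighteq)\geq d(\succsim_{0},\succsim_{k})+d(\succsim_{k},\trianglerighteq),
\end{equation*}
and the reverse inequality is the triangle inequality.

\subsection{Characterization Theorems}

We can now state the two theorems of Nishimura and Ok.

\bigskip

\noindent\textbf{Theorem 3.1.} \textit{A semimetric $d$ on $\mathbb{A}(X)$ obeys Axioms 1, 3 and 4 if, and only if, $d=D^{\mu}$ for a positive measure $\mu$ on $2^{X}$.}

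\bigskip

\noindent\textbf{Theorem 3.2.} \textit{A semimetric $d$ on $\mathbb{A}(X)$ obeys Axioms 1--4 if, and only if, $d=D$.}

\bigskip

We first rewrite the axioms in terms of dags. Every $D^{\mu}$ satisfies Axiom 4, so in both directions we deal with a semimetric $d$ that satisfies it. By the triangle inequality, such a $d$ depends only on asymmetric parts, and we regard it as a function of two dags. Axioms 1 and 3 then say exactly the following: for all dags $P$ and $Q$, and every $ab$ addable to $P$, with $P':=P+ab$,
\begin{align}
d(P,P')&=2^{N(b,P)-1}\,w(a,b), \tag{A}\\
d(P,Q)-d(P',Q)&=d(P,P')\quad\text{if }ab\in Q, \tag{B}\\
d(P',Q)-d(P,Q)&=d(P,P')\quad\text{if all arrows of $Q$ entering $b$ lie in $P$.} \tag{C}
\end{align}
Both halves of Axiom 3 reduce to (A), because $N(b,P')=N(b,P)-1$. Condition (B) is Axiom 1 for the addition that takes $P$ to $P'$, and (C) is Axiom 1 for the deletion that takes $P'$ to $P$.

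\begin{proof}[Proof of the ``if'' part of Theorem 3.1]
Let $d=D^{\mu}$, and let $P,P',Q$ be as above. Call $S\subseteq X$ \textit{pivotal} if $a\in S$ and $b\in M(S,P)$. Passing from $P$ to $P'$ removes $b$ from the maximal set of each pivotal $S$, and changes no maximal set in any other way. A pivotal set consists of $a$, $b$, and any selection of the $N(b,P)-1$ other alternatives $x$ with $xb\notin P$. Therefore,
\begin{equation}
D^{\mu}(P,P')=\sum_{S\text{ pivotal}}\mu(\{b\})=2^{N(b,P)-1}\mu(\{b\}). \label{step}
\end{equation}
As $N(b,\succ_{ab})=1$, the case $P={\succ_{ab}}$ gives $w(a,b)=\mu(\{b\})$, and (A) follows.

Let $S$ be pivotal. Under the hypothesis of (B) we have $b\notin M(S,Q)$, so passing from $P$ to $P'$ removes $b$ from the symmetric difference with $M(S,Q)$. Under the hypothesis of (C) we have $b\in M(S,Q)$, so it adds $b$ to that symmetric difference. Summing over the pivotal sets gives (B) and (C).
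\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem 3.1]
Let $d$ satisfy (A), (B) and (C). For distinct $a,b,c\in X$, conditions (B) and (A) give
\begin{align*}
d(\varnothing,\{ab,cb\})&=d(\varnothing,\{ab\})+d(\{ab\},\{ab,cb\})\\
&=2^{n-2}w(a,b)+2^{n-3}w(c,b).
\end{align*}
The left side is symmetric in $a$ and $c$, so $w(a,b)=w(c,b)$. We may thus define a positive measure by $\mu(\{b\}):=w(a,b)$, for any $a\neq b$.

Put $e:=d-D^{\mu}$. This function is symmetric, and $e(\varnothing,\varnothing)=0$. By (A) and (\ref{step}), $e(P,P')=0$ whenever $P'=P+ab$ with $ab$ addable to $P$. Both $d$ and $D^{\mu}$ satisfy (B) and (C). Subtracting, we get $e(P,Q)=e(P',Q)$ if $ab\in Q$, by (B), and also if no arrow of $Q$ enters $b$, by (C). Lemma 2.1 yields $e=0$, that is, $d=D^{\mu}$.
\end{proof}

Since $w(a,b)=\mu(\{b\})$ for $D^{\mu}$, Axiom 2 holds precisely when $\mu$ is the counting measure. This proves Theorem 3.2 as well.

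\subsection{On the Independence of the Axioms}

The proof is now complete, but the statement can be sharpened.

\bigskip

\noindent\textbf{Proposition 3.3.} \textit{Axioms 1 and 3 imply Axiom 4. Hence Axiom 4 may be omitted from Theorems 3.1 and 3.2.}

\begin{proof}
Let ${\succsim}\in\mathbb{A}(X)$, and suppose that $a\sim b$ with $a\neq b$. The dag $\succ$ cannot contain both a path from $a$ to $b$ and a path from $b$ to $a$. So, exchanging $a$ and $b$ if need be, $ab$ is addable to $\succ$. Put
\begin{equation*}
{\succsim^{+}}:={\succsim}\setminus\{ba\}\qquad\text{and}\qquad{\succsim^{-}}:={\succsim}\setminus\{ab,ba\}.
\end{equation*}
Adding $ab$ to either $\succsim$ or $\succsim^{-}$ gives $\succsim^{+}$, and $\succsim$ and $\succsim^{-}$ have the same asymmetric part. Thus $d(\succsim^{+},\succsim)=d(\succsim^{+},\succsim^{-})$ by Axiom 3. Moreover, ${\succsim^{-}}={\succsim^{+}}\ominus(a,b)$ is a one-step perturbation of $\succsim^{+}$ toward $\succsim$, so Axiom 1 gives
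\begin{equation*}
d(\succsim^{+},\succsim)=d(\succsim^{+},\succsim^{-})+d(\succsim^{-},\succsim).
\end{equation*}
It follows that $d(\succsim^{-},\succsim)=0$. Erasing indifferences one at a time and using the triangle inequality, we find that $\succsim$ is at distance zero from the union of $\succ$ with the diagonal. One more use of the triangle inequality gives Axiom 4.
\end{proof}

For $n\geq 3$, neither of the two remaining axioms of Theorem 3.1 can be dropped.

\bigskip

\noindent\textit{Example 3.1.} The semimetric $|P\triangle Q|$ on asymmetric parts satisfies (B) and (C), and has $w=1$. It violates (A) at $P=\varnothing$ when $n\geq 3$. Next, consider the semimetric $\min\{D,2^{n-2}\}$. By (\ref{step}), it agrees with $D$ on single additions and deletions, so it satisfies Axioms 2, 3 and 4. It differs from $D$, because $D(\{ab\},\{ba\})=2^{n-1}$. By Theorem 3.2, it violates Axiom 1. $\Vert$

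\section{Future Research}

Lemma 2.1 exploits two features of the acyclic domain: any arrow may be deleted, and any arrow into a sink from another alternative may be added. Both fail for transitive relations, so our argument does not say what the axioms imply when they are imposed on partial orders alone. On the other hand, the lemma makes no reference to the powers of two in Axiom 3. It may therefore help in extending the characterization of the menu-weighted distances of \cite{ACP} from linear orders to acyclic orders.

\end{document}
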